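\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Shi--Tam inequality beyond star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichmair, Miao and Wang proved the Shi--Tam inequality $\int H\le\int\hat H$ for boundaries isometric to a star-shaped hypersurface $\hat\Sigma\subset\R^n$ of positive mean and scalar curvature. We extend the inequality and its rigidity statement to two classes of hypersurfaces that need not be spheres. The first class is defined by the existence of a graph of positive scalar curvature over the exterior of $\hat\Sigma$. It contains the star-shaped hypersurfaces above and the thin tubes about every closed submanifold of codimension at least three, and no spin assumption is needed. The second class is defined by a pointwise condition, which holds whenever the scalar curvature of $\hat\Sigma$ is at least $\frac9{25}\hat H^2$. Here the manifold is assumed to carry a compatible spin structure. In both cases $H$ is only required to be positive.
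\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge3$, and let $\hat\Sigma\subset\R^n$ be a closed connected embedded hypersurface. It bounds a compact domain $\hat\Omega$, and we put $E=\R^n\setminus\hat\Omega$. We write $\hat A$, $\hat H=\tr\hat A$ and $R_{\hat\Sigma}=\hat H^2-|\hat A|^2$ for its second fundamental form, mean curvature and scalar curvature. Normals point outward, and \emph{mean convex} means that the mean curvature is positive. Volume forms are omitted from integrals.

By a \emph{fill-in} of $\hat\Sigma$ we mean a compact connected Riemannian $n$-manifold $(\Omega,g)$ with non-negative scalar curvature and mean convex boundary, together with an isometry of one boundary component $\Sigma$ onto $\hat\Sigma$. The mean curvature of $\Sigma$ in $\Omega$ is denoted by $H$. The following theorem is due to Shi and Tam \cite{ST} for strictly convex hypersurfaces and to Eichmair, Miao and Wang \cite{EMW} in general.

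\begin{theorem}[Shi--Tam, Eichmair--Miao--Wang]\label{thm:EMW}
Let $\hat\Sigma$ be star-shaped with $\hat H>0$ and $R_{\hat\Sigma}>0$. Let $(\Omega,g)$ be a fill-in, spin if $n>7$, whose other boundary components are also isometric to such hypersurfaces. Then
\begin{equation}\label{eq:ST}
\int_\Sigma H\le\int_{\hat\Sigma}\hat H,
\end{equation}
with equality if and only if $(\Omega,g)$ is isometric to $\hat\Omega$.
\end{theorem}

The proof runs Bartnik's quasi-spherical construction \cite{Bartnik} along a foliation of $E$ by mean convex hypersurfaces of positive scalar curvature which become convex. For star-shaped $\hat\Sigma$ the foliation comes from the flows of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. The existence of such a foliation, which is the hypothesis of \cite[Proposition 1]{EMW}, forces $\hat\Sigma$ to be a sphere.

For other boundaries, weaker estimates are available. Hijazi and Montiel \cite{HM} proved $\int H\le\int\hat H^2/H$ for fill-ins with a compatible spin structure. B\"ar \cite{Bar} and Frenck, Hanke and Hirsch \cite{FHH} bounded $\int H$ by constants that depend on the boundary and are in general not sharp. An extension of \eqref{eq:ST} to mean convex bodies is announced in the preprint \cite{Montiel}. We do not use it, and we show in Proposition \ref{prop:fail} that mean convexity of $\hat\Sigma$ alone does not suffice.

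Our first result replaces the foliation of $E$ by a single hypersurface of $\R^{n+1}$. Consider the following condition on $\hat\Sigma$.

\medskip
\noindent{\bf Condition (G).} There is a function $\phi\in C^\infty(E)\cap C^0(\bar E)$, depending only on $|x|$ for large $|x|$, such that the boundary of
\[
(\hat\Omega\times\R)\cup\{(x,z)\in E\times\R: z\le\phi(x)\}
\]
is a smooth hypersurface of positive mean and scalar curvature.
\medskip

The function $\phi$ may have critical points, and its level sets need not have positive scalar curvature.

\begin{theorem}\label{thm:graph}
If $\hat\Sigma$ satisfies {\rm(G)}, then \eqref{eq:ST} holds for every fill-in, spin or not, with equality if and only if $(\Omega,g)$ is isometric to $\hat\Omega$. Condition {\rm(G)} is satisfied by
\begin{enumerate}
\item[(a)] every hypersurface as in Theorem \ref{thm:EMW} or in \cite[Proposition 1]{EMW};
\item[(b)] all sufficiently thin tubes about any closed connected submanifold of $\R^n$ of codimension at least three.
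\end{enumerate}
\end{theorem}

Thus $\hat\Sigma$ can be $S^1\times S^2\subset\R^4$, and for $n\ge8$ it can have any finitely presented fundamental group. For $n>7$ the proof uses the positive mass theorem of Brendle and Wang \cite{BW}.

Our second result makes no global assumption on the embedding. Call a fill-in \emph{compatibly spin} if it has a spin structure which induces on $\Sigma$ the same spin structure as $\R^n$ does. This holds for every spin fill-in if $H^1(\Sigma;\mathbb Z_2)=0$. It also holds if the boundary isometry extends to a diffeomorphism $\Omega\to\hat\Omega$. Let $\hat\kappa$ be the largest principal curvature of $\hat\Sigma$.

\begin{theorem}\label{thm:pinch}
Suppose that $\hat H>0$, $R_{\hat\Sigma}>0$, and
\begin{equation}\label{eq:pinch}
2\hat\kappa\le\hat H+\sqrt{\tfrac{n-1}{n-2}\,R_{\hat\Sigma}}
\end{equation}
on $\hat\Sigma$. Then \eqref{eq:ST} holds for every compatibly spin fill-in, with equality if and only if $(\Omega,g)$ is isometric to $\hat\Omega$.
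\end{theorem}

Since $\hat\kappa\le|\hat A|$, condition \eqref{eq:pinch} holds wherever $R_{\hat\Sigma}\ge\frac9{25}\hat H^2$. As an example, the tube of radius one about a circle of radius $a$ in $\R^4$ has positive mean and scalar curvature exactly when $a>3$. Theorem \ref{thm:pinch} applies when $a\ge2+2/\sqrt3\approx3.155$.

One would like to delete the word ``star-shaped'' from Theorem \ref{thm:EMW} and put nothing in its place. We have neither proved nor disproved this statement for $n\ge4$.

To prove Theorem \ref{thm:graph}, we foliate $E\times\R$ by vertical translates of a graph and look for a translation invariant quasi-spherical metric. The equation is then elliptic. The passage to a translating graph in one more dimension is borrowed from the elliptic regularization in \cite{HI}.

The proof of Theorem \ref{thm:pinch} does not use the positive mass theorem. We maximize $\int h$ over all weights $h$ on $\Sigma$ that obey the eigenvalue estimate of \cite{HM}, and show that positive scalar curvature forces a pointwise lower bound on the maximizer. We then test the maximizer with spinors whose component along a parallel spinor is nearly constant. For round spheres, a boundary condition fixing this component pointwise was introduced by Mondal and Yau \cite[Lemma 4.2]{MY}.

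In Section \ref{sec:qs} we construct the invariant metric. Section \ref{sec:pf} contains the inequality and the equality case of Theorem \ref{thm:graph}, and Section \ref{sec:ex} verifies (a) and (b). Theorem \ref{thm:pinch} is proved in Section \ref{sec:spin}. Section \ref{sec:fail} gives hypersurfaces for which \eqref{eq:ST} fails.

\section{Translation invariant quasi-spherical metrics}\label{sec:qs}

Assume (G). Let $t$ be the distance to $\hat\Sigma$ and let $\rho=|x|$. Near $\hat\Sigma$ the Euclidean metric is $dt^2+g_t$. We shall use the following elementary fact. Suppose that the level sets of a function are parallel hypersurfaces with principal curvatures $\kappa_i$, and that the upward unit normal of its graph is $s\p_t+\eta\p_z$. Then the graph has principal curvatures
\begin{equation}\label{eq:profile}
s\kappa_1,\ \dots,\ s\kappa_{n-1},\ ds/dt .
\end{equation}

The hypersurface in (G) contains a half cylinder over $\hat\Sigma$, so $\hat H>0$ and $R_{\hat\Sigma}>0$. Fix $\mu>0$ with $4\mu^2<\min R_{\hat\Sigma}$.

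\begin{lemma}\label{lem:normal}
There is a smooth graph $M$ over $E$, of positive mean and scalar curvature for the upward normal, on which $t=c\,e^{-\mu z}$ for small $t$, and which is radial with $s=c'\rho^{-1/4}$ for large $\rho$. Here $c,c'>0$.
\end{lemma}

\begin{proof}
Near its cylindrical part, the hypersurface in (G) is a horizontal graph $t=f\ge0$ over a subset of $\hat\Sigma\times\R$, with $\p_zf<0$ where $f>0$. Add $c\,\zeta e^{-\mu z}$ to $f$, where the cut-off $\zeta$ equals one near the cylindrical part and $d\zeta$ has compact support in $\{f>0\}$. For small $c$ the curvature conditions persist and the normal points strictly upward. Hence the result is a graph over $E$.

By \eqref{eq:profile}, a radial graph has positive mean and scalar curvature if and only if $s>0$ and $\rho s'/s>-(n-2)/2$. We may therefore interpolate $\rho s'/s$ to the constant $-1/4$ on an interval so short that $s$ stays below one.
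\end{proof}

Let $\nu$, $A_M$, $H_M$ and $2K=H_M^2-|A_M|^2$ be the upward normal, second fundamental form, mean curvature and scalar curvature of $M$. In this section $\nabla,\Delta,\div$ refer to $M$. Put
\[
\eta=\la\nu,\p_z\ra>0,\qquad Z=\nabla z=\p_z-\eta\nu,\qquad\text{so that}\quad\div Z=-H_M\eta .
\]
We identify functions on $M$ with functions on $E$ and with $z$-independent functions on $E\times\R$. The two ends of $M$ are as follows.

On the \emph{upper end}, where $t\to0$, we have $\eta=\mu t(1+\mu^2t^2)^{-1/2}$ and $Z=-\eta s\p_t$. The metric $\eta^{-2}dt^2+g_t$ is asymptotically cylindrical. The functions $H_M$ and $2K$ are smooth up to $t=0$, where they equal $\hat H$ and $R_{\hat\Sigma}$.

On the \emph{outer end}, where $\rho\to\infty$, the metric differs from the Euclidean one by $O(\rho^{-1/2})$, and
\begin{equation}\label{eq:outer}
Z=-\eta s\p_\rho,\qquad H_M=\big(n-\tfrac54\big)\frac s\rho,\qquad K=\frac{(n-1)(2n-5)}4\,\frac{s^2}{\rho^2}.
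\end{equation}

Extend $\nu$ to $E\times\R$ by vertical translation. For a positive function $u$ on $M$ let
\[
G=dx^2+dz^2+(u^2-1)\,\nu^\flat\otimes\nu^\flat .
\]
With respect to $G$ the translates of $M$ have lapse $\eta u$ and second fundamental form $A_M/u$. Their normal velocity $\eta\nu$ acts on $z$-independent functions as $-Z$. The variation formula for the mean curvature and the Gauss equation give
\[
-Z(H_M/u)=-\Delta(\eta u)-\tfrac12\eta u\big(R(G)-2K+u^{-2}(H_M^2+|A_M|^2)\big).
\]
Thus $\eta uR(G)=-2\PP(u)$, where
\begin{equation}\label{eq:P}
\PP(u)=\div\big(\nabla(\eta u)-u^{-1}H_MZ\big)-K\eta\,(u+u^{-1}).
\end{equation}
Since $\PP(1)=0$, the equation $\PP(u)=0$ can also be written as
\begin{equation}\label{eq:nondiv}
\Delta u+2\la\nabla\log\eta,\nabla u\ra+\frac{H_M}{\eta u^2}\,Zu=\Big(K-\frac{\Delta\eta}\eta\Big)(u-u^{-1}).
\end{equation}

\begin{proposition}\label{prop:solve}
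Let $u_0$ be a smooth positive function on $\hat\Sigma$, extended independently of $t$. There is a smooth positive solution of $\PP(u)=0$ on $M$, with $u$ and $1/u$ bounded, such that
\begin{align}
&|u-u_0|\le Ct,\quad|\nabla u|\le C,\quad|\nabla^2u|\le C/t&&\text{on the upper end},\label{eq:top}\\
&\p^j(u-1)=O(\rho^{2-n-j}),\quad j\ge0,&&\text{on the outer end}.\label{eq:far}
\end{align}
\end{proposition}

\begin{proof}
Fix a large number $z_1$. We first construct a supersolution. Let $f_1(z)$ be convex, zero for $z\le z_1$, and of slope one for large $z$. Put $\omega=e^{-\mu f_1}$. On $\{z\ge z_1\}$ we have $\Delta\omega\le(\mu^2+\mu H_M\eta)\omega$. By the choice of $\mu$, it follows that $\Delta\omega\le\frac12K\omega$ on $M$. The ratio $\omega/\eta$ lies between positive constants and is smooth up to $t=0$. The description of the ends shows that $|\div(\omega^{-1}\eta H_MZ)|\le CK\omega$. Hence for large $\Lambda$,
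\[
\PP(\Lambda\omega/\eta)\le\big(-\tfrac12\Lambda+C\Lambda^{-1}\big)K\omega<0 .
\]

Next we construct a subsolution. Let $f_2(z)$ be constant for $z\le-z_1$, have $f_2'<0$ for $z>-z_1$, and equal $e^{-\mu z}$ for large $z$. With $\theta=e^{\lambda f_2}$ we have
\begin{gather*}
\PP(\e/\theta)=\e(\Delta-K)(\eta/\theta)+\e^{-1}\theta B,\\
B=\eta(H_M^2-K)-ZH_M+\lambda H_M|f_2'||Z|^2 .
\end{gather*}
The sum of the first two terms of $B$ is positive where $Z=0$. By \eqref{eq:outer} it equals $\frac18(2n-3)(2n-5)\eta s^2\rho^{-2}$ on the outer end. On the upper end it is $O(\eta)$, and there $H_M|f_2'||Z|^2$ is comparable to $\eta$. So we can fix $\lambda$ large enough that $B\ge cK\eta$ on $M$ for some $c>0$. Since $|(\Delta-K)(\eta/\theta)|\le CK\eta$, we get $\PP(\e/\theta)>0$ for small $\e$.

Choose $\e$ and $\Lambda$ so that $1$ and all values of $u_0$ lie between $\sup\e/\theta$ and $\inf\Lambda\omega/\eta$. Equation \eqref{eq:nondiv} is semilinear and has linear growth in $\nabla u$. The method of sub- and supersolutions \cite{AC} therefore gives a solution with $\e/\theta\le u\le\Lambda\omega/\eta$ on $\{t\ge1/i,\ \rho\le i\}$, equal to $u_0$ on $\{t=1/i\}$ and to $1$ on $\{\rho=i\}$. The constants below do not depend on $i$.

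Write the left side of \eqref{eq:nondiv} as $Lu$, where $L$ is the linear operator obtained by regarding $u^{-2}$ as a coefficient. On the upper end $Zu_0=0$, so $|L(u-u_0)|\le C$. Also $Lt=-sH_Mu^{-2}+O(t)\le-c$ for small $t$. The maximum principle gives $|u-u_0|\le Ct$.

On the outer end $u-1$ solves a homogeneous linear equation. Its coefficients of order two, one and zero differ from those of the Euclidean Laplacian by $O(\rho^{-1/2})$, $O(\rho^{-3/2})$ and $O(\rho^{-5/2})$. Hence $\rho^{2-n}(1-\rho^{-1/4})$ is a positive supersolution for large $\rho$, and $|u-1|\le C\rho^{2-n}$.

By interior estimates, a subsequence converges to a solution on $M$ as $i\to\infty$. The derivative bounds follow from the scaled interior $W^{2,p}$ and Schauder estimates. On the outer end we apply them to $u-1$ on balls of radius $\rho/2$. On the upper end, where the first order coefficient of $L$ is $O(1/t)$, we apply them to $u-u_0$ on balls in $M$ of radius $t$.
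\end{proof}

We now return to dimension $n$. Let $\nu'$ be the horizontal part of $\nu^\flat$. Completing the square gives $G=\bar g+V^2(dz+\alpha)^2$ for a one-form $\alpha$ on $E$, where
\[
V^2=1+(u^2-1)\eta^2,\qquad\bar g=dx^2+V^{-2}(u^2-1)\,\nu'\otimes\nu' .
\]

\begin{proposition}\label{prop:mass}
The metric $\tilde g=V^{2/(n-1)}\bar g$ on $E$ is asymptotically flat, with non-negative integrable scalar curvature. Its unnormalized ADM mass $\mathfrak m=\lim_{r\to\infty}\int_{\rho=r}(\p_j\tilde g_{ij}-\p_i\tilde g_{jj})x^i/r$ satisfies
\begin{equation}\label{eq:mass}
\int_{\hat\Sigma}\hat H\,(1-u_0^{-1})=\frac{\mathfrak m}2+\int_MK\eta\,\frac{(u-1)^2}u .
\end{equation}
\end{proposition}

\begin{proof}
The Kaluza--Klein formula reads
\[
0=R(G)=R(\bar g)-2V^{-1}\Delta_{\bar g}V-\tfrac14V^2|d\alpha|^2 .
\]
Hence
\[
V^{\frac2{n-1}}R(\tilde g)=R(\bar g)-2V^{-1}\Delta_{\bar g}V+\tfrac n{n-1}|d\log V|_{\bar g}^2\ge0 .
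\]
By \eqref{eq:far}, $\tilde g=\big(1+\frac2{n-1}(u-1)\big)dx^2+O(\rho^{3/2-n})$, with the corresponding bounds on derivatives. The Euclidean Laplacian of $u$ is $O(\rho^{-n-1/2})$. So $R(\tilde g)$ is integrable at infinity and $\mathfrak m=-2\lim\int_{\rho=r}\p_\rho u$. Near $\hat\Sigma$ we have $\alpha=V^{-2}(u^2-1)\eta s\,dt$, so $R(\tilde g)$ is bounded there by \eqref{eq:top}.

Subtracting $\PP(1)=0$ from $\PP(u)=0$ yields
\[
\div\Big(\nabla\big(\eta(u-1)\big)+(1-u^{-1})H_MZ\Big)=K\eta\,\frac{(u-1)^2}u .
\]
Integrate over $M$. By \eqref{eq:top}, the flux through the upper end is the left side of \eqref{eq:mass}. By \eqref{eq:outer} and \eqref{eq:far}, the flux through the outer end is $-\mathfrak m/2$.
\end{proof}

\section{The inequality and the equality case in Theorem \ref{thm:graph}}\label{sec:pf}

We use the positive mass theorem in the following form: if a complete orientable manifold has finitely many ends, all asymptotically flat, and non-negative integrable scalar curvature, then each end has non-negative mass. See \cite{SY,Schoen} for $n\le7$ and \cite{BW} for all $n$. We also need a special case of \cite[Lemma 5]{EMW}, which extends a result of Hang and Wang.

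\begin{lemma}[\cite{EMW}]\label{lem:HW}
A fill-in of $\hat\Sigma$ with $\Ric(g)\ge0$ and $H=\hat H$ is isometric to $\hat\Omega$.
\end{lemma}

Let $(\Omega,g)$ be a fill-in, and apply Section \ref{sec:qs} with $u_0=\hat H/H$. The left side of \eqref{eq:mass} is then $\int(\hat H-H)$. So \eqref{eq:ST} follows from the next lemma.

\begin{lemma}
We have $\mathfrak m\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is orientable, since $\Sigma$ lifts to the orientation cover. We have not shown that $\tilde g$ is smooth up to $\hat\Sigma$, so we modify it in a thin shell. For small $t$,
\[
\tilde g=V^{\frac2{n-1}}\big(u^2V^{-2}dt^2+g_t\big).
\]
By \eqref{eq:top}, $\p_tV=O(t)$, and $V|_{t=\tau}-1$ is $O(\tau^2)$ in $C^1(\hat\Sigma)$ and $O(\tau)$ in $C^2(\hat\Sigma)$. In particular $\{t=\tau\}$ has mean curvature $H+O(\tau)$ in $\tilde g$. On $\{0\le t\le\tau\}$ replace $\tilde g$ by
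\[
V_\tau^{\frac2{n-1}}\Big(\big(u_0+C_1(\tau-2t)\big)^2dt^2+g_t\Big),\qquad V_\tau=1+\frac t\tau\big(V|_{t=\tau}-1\big).
\]
The induced metrics agree with those of $g$ at $t=0$ and of $\tilde g$ at $t=\tau$. The mean curvatures there, in the direction $\p_t$, are
\[
\frac{\hat H}{u_0+C_1\tau}+O(\tau)\qquad\text{and}\qquad\frac{\hat H}{u_0-C_1\tau}+O(\tau),
\]
where the error terms are uniform in $C_1$ as long as $C_1\tau$ is small. Fix $C_1$ large and attach $\Omega$. Then at both interfaces the inner mean curvature is at least the outer one. The shell has volume $O(\tau)$ and uniformly bounded scalar curvature. If $\Omega$ has further boundary components, we double across them. They are mean convex, so these corners also have the favorable sign.

By \cite[Proposition 3.1]{Miao}, the corners can be smoothed in arbitrarily thin neighborhoods, with $C^0$-convergence of the metrics and a uniform lower bound on the scalar curvature. Letting $\tau\to0$, we obtain smooth, uniformly equivalent metrics which equal $\tilde g$ outside a fixed compact set. The negative parts of their scalar curvatures tend to zero in $L^n$. The conformal change in \cite[Section 4.1]{Miao} removes these negative parts and changes the mass by $o(1)$. The positive mass theorem now gives $\mathfrak m\ge0$.
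\end{proof}

Suppose that equality holds in \eqref{eq:ST}. Then $u\equiv1$ by \eqref{eq:mass}, so $H=\hat H$. To see that $g$ is Ricci flat we vary the metric, as in \cite[Section 4]{EMW}. Let $k$ be a symmetric tensor with compact support in the interior of $\Omega$, and let $g_\e=g+\e k$ and $a_n=4(n-1)/(n-2)$. For small $|\e|$ solve
\[
-a_n\Delta_{g_\e}v_\e+\big(R(g_\e)-R(g)\big)v_\e=0,
\]
with $v_\e=1$ on $\Sigma$ and $\p_\nu v_\e=0$ on $\p\Omega\setminus\Sigma$. The solution depends smoothly on $\e$, and $v_0=1$. The metrics $v_\e^{4/(n-2)}g_\e$ are fill-ins of $\hat\Sigma$, and the total mean curvature of $\Sigma$ in them is
\[
\int_\Sigma H+\frac12\int_\Omega\big(R(g_\e)-R(g)\big)v_\e=\int_\Sigma H-\frac\e2\int_\Omega\la\Ric(g),k\ra+O(\e^2).
\]
By \eqref{eq:ST} this is largest at $\e=0$. Hence $\Ric(g)=0$, and Lemma \ref{lem:HW} applies. The converse is clear.

\section{Hypersurfaces satisfying condition (G)}\label{sec:ex}

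We complete the proof of Theorem \ref{thm:graph}.

\begin{proof}[Proof of (a)]
By \cite[Section 5]{EMW}, or by the hypothesis of \cite[Proposition 1]{EMW}, $\hat\Sigma$ expands with positive speed to a strictly convex hypersurface through hypersurfaces of positive mean and scalar curvature. Interpolating support functions, we continue this family to a foliation $\{\Sigma_\tau\}_{\tau\ge0}$ of $\bar E$ whose remaining leaves are strictly convex, with $\Sigma_\tau=\{\rho=\tau\}$ for large $\tau$. Let $\tau(z)$ be smooth, zero for $z\ge0$, with $\tau'<0$ for $z<0$, and linear for $z\ll0$. Consider
\[
\{(x,z):x\in\Sigma_{\tau(\e z)}\}.
\]
Where $\tau$ is large this is a round cone. Elsewhere its principal curvatures differ by $O(\e)$ from those of the cylinders $\Sigma_\tau\times\R$. So (G) holds for small $\e$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Gamma$ be the cone of symmetric bilinear forms whose first two elementary symmetric functions are positive. It is open and convex, and it is preserved by adding positive semi-definite forms.

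Let $N$ be the submanifold, let $k+1\ge3$ be its codimension, and let $d$ be the distance to $N$. In the $(d,z)$-plane, continue the ray $\{d=1,\ z\ge0\}$ to a smooth curve of curvature $ds/dd=-\beta s/d$. Here $\beta$ is a smooth function of arclength which vanishes on the ray, lies in $(0,\frac14]$ beyond it, and is eventually equal to $\frac14$. Beyond the ray the curve is a graph $z=-f(d)$, $d>1$, and $s$ is a multiple of $d^{-1/4}$ for large $d$.

Put $\phi_r=-rf(d/r)$. By \eqref{eq:profile}, the principal curvatures of its graph over $\{r<d\le r_0\}$ are
\[
\frac sd\Big((\underbrace{1,\dots,1}_k,0,\dots,0,-\beta)+O(r_0)\Big).
\]
We have $\binom k2-k\beta\ge k/4$. Fix $r_0$ small. Then, up to the factor $s/d$, the second fundamental form lies in a compact subset of $\Gamma$ that does not depend on $r$.

Let $\zeta(d)$ equal one for $d\le r_0/2$ and zero for $d\ge r_0$, and define on $\{d\ge r\}$
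\[
\phi=\zeta\phi_r-\e q,\qquad q=\sqrt{1+|x|^2}.
\]
Over $\{d\le r_0/2\}$, the hypersurface associated with $\phi$ is the image of the one associated with $\phi_r$ under the diffeomorphism $(x,z)\mapsto(x,z-\e q)$. In particular it is smooth. This map changes the induced metric by a factor $1+O(\e)$. Up to a positive factor, it changes the second fundamental form by adding a non-negative multiple of the Hessian of the convex function $q$. So the second fundamental form stays in $\Gamma$ if $\e$ is small, independently of $r$. Fix such an $\e$.

The graph of $-\e q$ is strictly convex. On $\{r_0/2\le d\le r_0\}$ we have $\zeta\phi_r=O(r^{1/4})$ in $C^2$. Hence the tube $\{d=r\}$ satisfies (G) for all small $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:pinch}}\label{sec:spin}

We identify $\Sigma$ with $\hat\Sigma$, and we use the real part of the Hermitian product on spinors. By compatibility, the spinor bundles of $\Omega$ and $\hat\Omega$ are identified along $\Sigma$, together with their boundary Dirac operators. In terms of $\hat\Omega$, with outward normal $\nu$, this operator is
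\[
\D=\nu\cdot\sum_{i=1}^{n-1}e_i\cdot\nabla_{e_i}+\tfrac12\hat H .
\]
It is elliptic and self-adjoint, anticommutes with $\nu$, and satisfies $\D^2=(\nabla^\Sigma)^*\nabla^\Sigma+\frac14R_{\hat\Sigma}$; see \cite{HM}. In particular it is invertible.

A \emph{weight} is a function $h\in L^\infty(\Sigma)$ with a positive lower bound. The eigenvalues $\lambda$ of $\D\psi=\lambda h\psi$ are symmetric about zero. We call $h$ \emph{admissible} if they all satisfy $|\lambda|\ge\frac12$. The fill-in enters only through the following result, which is \cite[Theorem 2]{HM} in our normalization.

\begin{lemma}[Hijazi--Montiel]\label{lem:HM}
The weight $H$ is admissible. If $\D\psi=\frac12H\psi$ has a non-zero solution, then $\Omega$ carries a non-zero parallel spinor.
\end{lemma}

The next proposition replaces $H$ by an admissible weight that is nowhere small. The separation argument in its proof is familiar from eigenvalue optimization, cf.\ \cite{Nad}. Put
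\[
h_*=\sqrt{\tfrac{n-1}{n-2}\,R_{\hat\Sigma}},
\]
and fix constants $0<a<b$ with $a<H<b$ and $a<h_*<b$ on $\Sigma$.

\begin{proposition}\label{prop:max}
Among the admissible weights with $a\le h\le b$, the integral $\int h$ attains its maximum. Every maximizer satisfies $h\ge h_*$ almost everywhere.
\end{proposition}

\begin{proof}
A weight $h$ is admissible if and only if $S_h=h^{1/2}\D^{-1}h^{1/2}\le2$, that is,
\[
\int\la\D^{-1}(h\psi),h\psi\ra\le2\int h|\psi|^2\qquad\text{for all }\psi\in L^2 .
\]
Since $\D^{-1}$ is compact, this condition is closed under weak-$*$ convergence. The class contains $H$, so a maximizer exists.

Let $h$ be a maximizer and let $W=\ker(\D-\frac12h)$, a space of finite dimension, possibly zero. For a function $k$ with $a\le h+k\le b$, let $B_k$ be the quadratic form $\int k|\psi|^2$ on $W$. The operators $S_{h+\e k}$ depend analytically on $\e$. The eigenspace of $S_h$ for the eigenvalue $2$ is $h^{1/2}W$, and on it the derivative of $S_{h+\e k}$ at $\e=0$ is the form $2B_k$. So if $B_k$ is negative definite, then $h+\e k$ is admissible for small $\e>0$, and hence $\int k\le0$.

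Thus the convex set of pairs $(\int k,-B_k)$ misses the open cone of pairs consisting of a positive number and a positive definite form. By separation there are a constant $c\ge0$ and a function $\varrho=\sum_j|\psi_j|^2$ with $\psi_j\in W$, not both zero, such that $\int k(\varrho-c)\ge0$ for all such $k$. Consequently, almost everywhere,
\begin{equation}\label{eq:KKT}
h=a\ \text{ on }\{\varrho>c\},\qquad h=b\ \text{ on }\{\varrho<c\}.
\end{equation}

Each $\psi_j$ lies in $W^{1,p}$ for all $p<\infty$. For smooth $\zeta$ we have $\la\D\psi_j,\D(\zeta\psi_j)\ra=\frac14\zeta h^2|\psi_j|^2$, because $\nu\cdot\nabla\zeta\cdot$ is skew. The weak form of the formula for $\D^2$ and the inequality $|\D\psi|^2\le(n-1)|\nabla^\Sigma\psi|^2$ give
\begin{equation}\label{eq:Bochner}
\tfrac12\Delta_\Sigma\varrho=\sum_j|\nabla^\Sigma\psi_j|^2+\tfrac14(R_{\hat\Sigma}-h^2)\varrho\ \ge\ \frac{n-2}{4(n-1)}\,(h_*^2-h^2)\,\varrho .
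\end{equation}
In particular $\varrho\in W^{2,p}$. By \eqref{eq:KKT}, $\Delta_\Sigma\varrho>0$ on $\{\varrho>c\}$. Testing with $(\varrho-c)_+$ shows that this set is empty. It follows that $c>0$. Almost everywhere on $\{\varrho=c\}$ we have $\Delta_\Sigma\varrho=0$, and so $h\ge h_*$ by \eqref{eq:Bochner}. On $\{\varrho<c\}$ we have $h=b>h_*$.
\end{proof}

It remains to estimate the integral of such a weight. On the space $\HH$ of $H^{1/2}$ spinors on $\Sigma$, define
\[
Q_h(\psi)=\int_\Sigma\la\D\psi,\psi\ra-\tfrac12h|\psi|^2 .
\]
Let $\CC\subset\HH$ be the space of boundary values of harmonic $H^1$ spinors on $\hat\Omega$. For such a spinor $\chi$ the Lichnerowicz formula gives
\begin{equation}\label{eq:Lich}
Q_0(\chi)=\int_{\hat\Omega}|\nabla\chi|^2+\frac12\int_\Sigma\hat H|\chi|^2\ge c\|\chi\|_\HH^2 .
\end{equation}
Fix a parallel unit spinor $\sigma$ on $\R^n$, so that $\D\sigma=\frac12\hat H\sigma$. For $\chi\in\CC$ and $0\le\e\le1$ put
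\[
p=\la\chi,\nu\cdot\sigma\ra,\qquad N_\e\chi=-\nu\cdot\chi-(1-\e)p\,\sigma,\qquad\text{so that}\quad\la N_\e\chi,\sigma\ra=\e p .
\]

\begin{lemma}\label{lem:neg}
For every weight $h$ and every $\chi\in\CC$,
\[
Q_h(N_\e\chi)\le-\e\,Q_0(\chi)-\frac{1-\e}2\int_\Sigma(\hat H+h-2\hat\kappa)\,|N_0\chi|^2 .
\]
\end{lemma}

\begin{proof}
By density we may assume that $\chi$ is smooth. Define a vector field on $\hat\Omega$ by $X_i=\la\chi,e_i\cdot\sigma\ra$. Since $\chi$ is harmonic, $\div X=0$. Since the spinors $e_i\cdot\sigma$ are parallel and orthonormal, $|X|\le|\chi|$ and $|\nabla X|\le|\nabla\chi|$. Along $\Sigma$ write $X=p\nu+Y$ with $Y$ tangential. Then $|Y|^2\le|\chi|^2-p^2=|N_0\chi|^2$. As in Reilly's formula, integration by parts gives
\begin{equation}\label{eq:Reilly}
\int_\Sigma2\la\nabla p,Y\ra-\hat Hp^2-\hat A(Y,Y)=\int_{\hat\Omega}\p_iX_j\,\p_jX_i\le\int_{\hat\Omega}|\nabla\chi|^2 .
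\end{equation}

We have $(\D-\frac12\hat H)(p\sigma)=\nu\cdot\nabla p\cdot\sigma$ and $Q_0(\nu\cdot\chi)=-Q_0(\chi)$. With \eqref{eq:Lich} and \eqref{eq:Reilly} this yields
\begin{align*}
Q_{\hat H}(N_0\chi)&=-\int_{\hat\Omega}|\nabla\chi|^2-\int_\Sigma\hat H|\chi|^2+2\int_\Sigma\la\nabla p,Y\ra\\
&\le\int_\Sigma\hat A(Y,Y)-\hat H|N_0\chi|^2\ \le\ -\int_\Sigma(\hat H-\hat\kappa)|N_0\chi|^2 .
\end{align*}
Adding $\frac12\int(\hat H-h)|N_0\chi|^2$ gives the case $\e=0$. In general,
\[
Q_h(N_\e\chi)=(1-\e)Q_h(N_0\chi)+\e\,Q_h(\nu\cdot\chi)-\e(1-\e)Q_h(p\sigma).
\]
Here $Q_h(\nu\cdot\chi)=-Q_0(\chi)-\frac12\int h|\chi|^2$ and $Q_h(p\sigma)=\frac12\int(\hat H-h)p^2\ge-\frac12\int h|\chi|^2$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:test}
If $h$ is admissible and $h\ge h_*$, then $\int h\le\int\hat H$. If equality holds and $h$ is continuous, then $h=\hat H$.
\end{lemma}

\begin{proof}
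By \eqref{eq:pinch} we have $\hat H+h-2\hat\kappa\ge0$. The operator $h^{-1}\D$ is self-adjoint on $L^2(h\,d\sigma)$ with domain $H^1$. By interpolation, $\HH$ is the domain of $|h^{-1}\D|^{1/2}$. So the positive and negative spectral projections $P_\pm$ give a $Q_0$-orthogonal splitting $\HH=\HH^h_+\oplus\HH^h_-$, and $\pm Q_0$ is coercive on $\HH^h_\pm$. Admissibility says that $Q_h\ge0$ on $\HH_+^h$. We claim that
\begin{equation}\label{eq:split}
\HH=\HH^h_+\oplus N_\e\CC\qquad\text{for }0<\e\le1 .
\end{equation}

We use the method of continuity. Let $T_1,T_2$ be bounded operators into $\HH$, and suppose that $Q(T_1x)\ge c\|x\|^2$ and $Q(T_2y)\le-c\|y\|^2$ for some bounded quadratic form $Q$. Pairing $T_1x+T_2y$ with $T_1x-T_2y$ shows that the map $(x,y)\mapsto T_1x+T_2y$ is bounded below. Along a continuous path of such maps, either all are invertible or none is.

Since $\ker\D=0$, the Dirac operator of $\hat\Omega$ with boundary values in $\HH_-^1$ (the Atiyah--Patodi--Singer condition) is self-adjoint and Fredholm \cite{BB}. It has no kernel by \eqref{eq:Lich}. Hence $\HH=\CC\oplus\HH^1_-$, and multiplication by $\nu$ gives $\HH=\HH^1_+\oplus\nu\cdot\CC$.

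Now take $Q=Q_0$ and deform the inclusion of $\HH^1_+$ through $P_++\tau P_-$, $0\le\tau\le1$. These maps do not decrease $Q_0$. At $\tau=0$ we obtain \eqref{eq:split} for $\e=1$. Finally, deform $N_1$ to $N_\e$. Here we can take $Q=Q_h+\delta Q_0$ with $\delta>0$ small depending on $\e$, by Lemma \ref{lem:neg}. This proves \eqref{eq:split}.

Choose $\chi_\e\in\CC$ with $\psi_\e=\sigma+N_\e\chi_\e\in\HH_+^h$. Since $(\D-\frac12h)\sigma=\frac12(\hat H-h)\sigma$ and $\la N_\e\chi_\e,\sigma\ra=\e p$, Lemma \ref{lem:neg} gives
\begin{equation}\label{eq:final}
\begin{split}
0\le Q_h(\psi_\e)\le{}&\frac12\int(\hat H-h)+\e\big(C\|\chi_\e\|_\HH-c\|\chi_\e\|_\HH^2\big)\\
&-\frac{1-\e}2\int(\hat H+h-2\hat\kappa)|N_0\chi_\e|^2 .
\end{split}
\end{equation}
The middle term is at most $C^2\e/(4c)$. Letting $\e\to0$ proves the inequality.

Suppose that equality holds and that $h$ is continuous. By \eqref{eq:final}, $\chi_\e$ is bounded and $Q_h(\psi_\e)\to0$. A weak limit $\psi\in\HH_+^h$ of $\psi_\e$ has $Q_h(\psi)=0$ by lower semicontinuity, so $\D\psi=\frac12h\psi$. Since $R_{\hat\Sigma}>0$, we have $\hat\kappa<\hat H$. Hence \eqref{eq:final} also shows that $\psi=\sigma$ on the open set $\{h>\hat H\}$. As $\D\sigma=\frac12\hat H\sigma$, this set is empty. Thus $h\le\hat H$, and so $h=\hat H$.
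\end{proof}

We can now prove Theorem \ref{thm:pinch}. Let $h$ be a maximizer as in Proposition \ref{prop:max}. By Lemmas \ref{lem:HM} and \ref{lem:test},
\[
\int H\le\int h\le\int\hat H .
\]
If equality holds in \eqref{eq:ST}, then $H$ is itself a maximizer. Hence $H\ge h_*$, and $H=\hat H$ by Lemma \ref{lem:test}. Then $\D\sigma=\frac12H\sigma$, so $\Omega$ has a parallel spinor and is Ricci flat. Lemma \ref{lem:HW} completes the proof.

\section{Failure of the inequality without the scalar curvature assumption}\label{sec:fail}

Positive mean and scalar curvature imply $\hat\kappa<\hat H$. We show that this weaker condition is not enough for \eqref{eq:ST}.

\begin{proposition}\label{prop:fail}
Let $\hat\Sigma$ be mean convex and let $2\le k\le n-2$. Suppose that at some point $o$ the average of $k$ of the principal curvatures exceeds $(\frac23+\frac1{3k})\hat H$. Then $\hat\Omega$ carries a scalar flat metric which is a fill-in of $\hat\Sigma$ and has $\int H>\int\hat H$.
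\end{proposition}

\begin{proof}
For symmetric tensors on a hypersurface write $[B,B']=\tr B\tr B'-\la B,B'\ra$. We first find $F\in C_c^\infty(T_o\hat\Sigma)$ with $\Delta F<\hat H(o)$ and
\[
I(F)=\int\tfrac12|\nabla F|^2\Delta F-[\hat A(o),dF^2]>0 .
\]
On the span of the $k$ principal directions take $F$ radial with $F'=\frac bk\,r\xi(r)$, where $0<b<\hat H(o)$ and $\xi\le1$ is a non-increasing cut-off. Then $\Delta F\le b$ and $\int\frac12|\nabla F|^2\Delta F=\frac{k-1}3\int F'^3/r$. As $\xi$ tends to the indicator function of $[0,1]$, the ratio of this integral to $\int|\nabla F|^2$ tends to $\frac{k-1}{3k}b$. By hypothesis, the corresponding ratio for $\int[\hat A(o),dF^2]$ is a constant less than $\frac{k-1}{3k}\hat H(o)$. So $I(F)>0$ in $k$ variables for suitable $b$ and $\xi$. In the remaining variables $y$ we multiply by $\xi_1(|y|/\ell)$, with $\xi_1$ close to an indicator function and $\ell$ large.

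In normal coordinates at $o$ let $f=\e^2F(\cdot/\e)$, and let $\Sigma_f$ be the normal graph of $f$ over $\hat\Sigma$. Its second fundamental form is $\hat A-\nabla^2f+O(\e)$, so its mean curvature has a positive lower bound independent of $\e$. Its metric exceeds that of $\hat\Sigma$ by $2f\hat A+df^2+O(\e^4)$. Extend the negative of this difference to a tensor $\beta$ on the domain bounded by $\Sigma_f$, supported in a ball of radius $O(\e)$, with $\p^j\beta=O(\e^{2-j})$. The metric $g=dx^2+\beta$ has bounded curvature, its boundary is isometric to $\hat\Sigma$, and its second fundamental form is again $\hat A-\nabla^2f+O(\e)$.

The first variation of $\mathcal F=\int_\p H+\frac12\int R$ in the direction $\beta$ is
\[
\frac12\int_\p[A,\beta]-\frac12\int\la\Ric-\tfrac12Rg,\beta\ra .
\]
The first variation of the total mean curvature of a Euclidean hypersurface is the integral of $[A,A]$ times the normal speed. Therefore, up to $O(\e^{n+2})$,
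\begin{align*}
\mathcal F(g)-\int\hat H&=\int_0^1\!\!\int f\,[\hat A-\tau\nabla^2f,\hat A-\tau\nabla^2f]\,d\tau-\frac12\int[\hat A-\nabla^2f,2f\hat A+df^2]\\
&=\int\tfrac13f[\nabla^2f,\nabla^2f]+\tfrac12[\nabla^2f,df^2]-\tfrac12[\hat A,df^2]\ =\ \tfrac12\e^{n+1}I(F).
\end{align*}
In the last step we used $-\int F[\nabla^2F,\nabla^2F]=\int[\nabla^2F,dF^2]=\frac32\int|\nabla F|^2\Delta F$.

Finally solve $-a_n\Delta_gv+R(g)v=0$ with $v=1$ on the boundary. The domains and metrics are uniformly $C^2$, and $R(g)\to0$ in every $L^p$ with $p<\infty$. Hence $v\to1$ in $C^1$, and $v^{4/(n-2)}g$ is a scalar flat fill-in. Its total mean curvature is $\mathcal F(g)+\frac12\int R(g)(v-1)$. By the Sobolev inequality, the last integral is $O(\|R(g)\|_{L^{2n/(n+2)}}^2)=O(\e^{n+2})$. The claim follows for small $\e$.
\end{proof}

\begin{remark}
Consider again the tube of radius one about a circle of radius $a$ in $\R^4$. It has $\hat\kappa=1$ and $\min\hat H=2-1/(a-1)$. For $2<a<9/4$ we have $\hat\kappa<\hat H$ everywhere, and \eqref{eq:ST} fails by Proposition \ref{prop:fail} with $k=2$. For $a\ge2+2/\sqrt3$ the inequality holds for all compatibly spin fill-ins by Theorem \ref{thm:pinch}. For large $a$ it holds for all fill-ins by Theorem \ref{thm:graph}.
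\end{remark}

\end{document}
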